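\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\Sc}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{\bf Lifespan and breakdown for the mKdV hierarchy with an integral source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

We solve the Cauchy problem for the real defocusing mKdV hierarchy with an integral source, for Schwartz data of any size, and describe how solutions break down. First we show that a smooth solution decaying at $-\infty$ is unique, with no condition at $+\infty$, and exists exactly as long as an explicit function has modulus at most one. This gives a necessary and sufficient condition on the source for global existence. Then we find the asymptotics of the generic breakdown, uniformly on both sides of the breakdown time $T$. All Sobolev norms stay bounded up to $T$, the $L^1$ norm equals $\frac2\pi\log\frac1{T-t}+O(1)$, and after $T$ a lattice of singularities enters from $+\infty$.

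\section{Introduction}

Soliton equations driven by an integral of squared eigenfunctions model resonant wave interactions, for instance in a laser-irradiated plasma \cite{CLL}. Mel'nikov treated the KdV and nonlinear Schr\"odinger equations with such sources by inverse scattering \cite{M90,M92}. Ye and Zeng \cite{YZ} introduced the corresponding defocusing mKdV hierarchy, found its Lax pair and derived a linear equation for the reflection coefficient $R$. Later work extends this scheme to other equations and coefficients \cite{FL,HS}. Well-posedness has been proved for the related Maxwell--Bloch system \cite{BPZ}, whose spectral problem is focusing and does not restrict the size of $R$.

In the defocusing case the inverse problem requires $|R|<1$, and the source need not preserve this inequality. Mel'nikov \cite{M94} showed for KdV that a solution may either exist for all time or leave the rapidly decreasing class at a finite time, and he pointed out that other Lax equations behave likewise. So the possibility of breakdown is known. We know of no work that describes the solution at breakdown or decides whether it continues in a larger class.

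In this paper we answer both questions for the hierarchy of \cite{YZ}. We first determine the exact lifespan, both for Schwartz solutions and for smooth solutions with arbitrary behaviour at $+\infty$ (Theorem 1). We then characterize the sources for which all solutions are global (Theorem 2). Our main result is Theorem 3. For an open dense subset of the data that break down, and for every equation of the hierarchy,
\[
q(x,t)=\frac{2\mu\cos(2\xi x-\theta)}{\sinh\mu x}+O(x^{-2}),\qquad \mu\sim\mathrm{const}\,\sqrt{T-t},
\]
uniformly for $x\ge1$ and $t\le T$ near $T$. Although $q(t)$ converges in every Sobolev space as $t\uparrow T$, it has no smooth continuation that decays at $-\infty$. For $t>T$ the number $\mu$ is imaginary, and the solution formula has a singularity near every positive zero of $\sinh\mu x$.

Several ingredients are borrowed. Squared eigenfunctions and the linearization of the flows go back to \cite{AKNS}. We use Hankel operators in the manner of \cite{GR1}, and dividing out the zeros of a symbol is a standard Wiener--Hopf device. The link between total reflection and oscillating $1/x$ tails is known for the Schr\"odinger operator \cite{NK,GR2}, and singular solutions with such tails are Matveev's positons \cite{Mat}. What we add to these is an expansion that is uniform while $|R|$ passes through one.

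\section{The mKdV hierarchy with an integral source}

For real $q$, consider
\begin{equation}
\phi_{1,x}=-i\zeta\phi_1+q\phi_2,\qquad \phi_{2,x}=q\phi_1+i\zeta\phi_2,\qquad\zeta\in\mathbb R.\tag{2.1}
\end{equation}
Put $D=\partial_x$, $D^{-1}=\int_{-\infty}^x$ and $L=\frac14D^2-qD^{-1}qD$. The functions $b_{2j+1}=L^jq$ are differential polynomials in $q$; for example $b_3=\frac14q_{xx}-\frac12q^3$. Fix $n\ge0$. The equation of \cite{YZ} is
\begin{equation}
q_t=D\Big[b_{2n+1}+\int_{\mathbb R}C(t,\zeta)(\phi_1^2-\phi_2^2)\,d\zeta\Big],\tag{2.2}
\end{equation}
where $\phi_1\sim a(t,\zeta)e^{-i\zeta x}$ and $\phi_2\sim b(t,\zeta)e^{i\zeta x}$ as $x\to-\infty$.

Call a function {\em symmetric} if $\psi(-\zeta)=\overline{\psi(\zeta)}$. Let $f=(f_1,f_2)$ solve (2.1) with $f\sim(1,0)e^{-i\zeta x}$ as $x\to-\infty$. Then $f$ is symmetric and $\phi=a(f_1,f_2)+b(\bar f_2,\bar f_1)$. Since $D(\phi_1^2-\phi_2^2)=-2i\zeta(\phi_1^2+\phi_2^2)$, equation (2.2) becomes
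\begin{equation}
q_t=Db_{2n+1}+F,\qquad F=\int_{\mathbb R}\big[m(f_1^2+f_2^2)+2wf_1\bar f_2\big]d\zeta,\tag{2.3}
\end{equation}
with
\[
m=-2i\zeta\big[(Ca^2)(\zeta)-(Cb^2)(-\zeta)\big],\qquad
w=-2i\zeta\big[(Cab)(\zeta)-(Cab)(-\zeta)\big].
\]
Let $\Sc$ be the Schwartz space. We assume that $m,w\in C^\infty([0,\infty);\Sc)$, that $m$ is symmetric, that $w$ is real and even, and that both vanish at $\zeta=0$. The symmetry conditions make $F$ real.

Let $\Sc_-$ be the space of smooth functions on $\mathbb R$ with the seminorms
\[
\sup_{x\le X}(1+|x|)^j|D^kq|,\qquad j,k\ge0,\quad X\in\mathbb R .
\]
Nothing is required at $+\infty$. Equation (2.3) makes sense in $\Sc_-$, because $f(x,\cdot)$ depends only on the restriction of $q$ to $(-\infty,x]$. A {\em solution of class} $\Sc$ or $\Sc_-$ is a continuous real curve in that space which is differentiable in $t$ at each $x$ and satisfies (2.3). The initial value $q_0$ is always real and in $\Sc$.

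\section{The Marchenko representation}

We write $\hat\gamma(\zeta)=\int\gamma(y)e^{2i\zeta y}dy$, with inverse $\check\psi(y)=\frac1\pi\int\psi(\zeta)e^{-2i\zeta y}d\zeta$. The Hardy space $\mathbb H_\pm$ is the image of $L^2(\mathbb R_\pm)$, and $P_\pm$ is the projection onto it.

Let $R\in\Sc$ be symmetric and of any size, and put $\Omega=\check R$. For each $x$ define, in real $L^2(0,\infty)$,
\[
\omega(s)=\Omega(x-s),\qquad (HK)(s)=\int_0^\infty\Omega(x-s-s')K(s')\,ds'.
\]
The operator $H$ is self-adjoint and Hilbert--Schmidt, and its range consists of Schwartz functions on $[0,\infty)$. Let $\Sigma(R)$ be the set of $x$ at which $1-H^2$ is not invertible. For other $x$ solve
\begin{equation}
(1-\sigma H)K_\sigma=\sigma\omega,\qquad\sigma=\pm1,\tag{3.1}
\end{equation}
put $K_1=\frac12(K_++K_-)$ and $K_2=\frac12(K_+-K_-)$, and define
\begin{equation}
q(x)=K_2(x,0),\qquad f=e^{-i\zeta x}\,(1+\hat K_1,\hat K_2).\tag{3.2}
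\end{equation}
Evaluating (3.1) at $s=0$ gives
\begin{equation}
q(x)=\Omega(x)+\langle\omega,K_1\rangle,\qquad K_1(x,0)=\langle\omega,(1-H^2)^{-1}\omega\rangle.\tag{3.3}
\end{equation}
As $x\to-\infty$, $\omega$ and $H$ decay rapidly with all their derivatives. Hence so do $q$ and the $L^1\cap L^\infty$ norms of $K_\sigma(x,\cdot)$.

We use three classical facts about real $q\in\Sc$.

(A) \cite{FT,BC,Z} The solution of (2.1) asymptotic to $(0,1)e^{i\zeta x}$ at $+\infty$ has the form $\alpha(\zeta)g$, where
\begin{equation}
g=(\bar f_2,\bar f_1)-R\,(f_1,f_2),\qquad e^{-i\zeta x}g-(0,1)\in\mathbb H_+\times\mathbb H_+,\tag{3.4}
\end{equation}
and $|\alpha|^{-2}=1-|R|^2$. The map $q\mapsto R$ is a homeomorphism onto
\[
\mathcal B=\{R\in\Sc:\ R\text{ symmetric},\ \max|R|<1\}.
\]
The potential and its Jost solution are recovered by (3.1)--(3.2). This $R$ is the coefficient $R_2$ of \cite{YZ}.

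(B) The $k$-linear terms in the Volterra series of $\alpha$ and $\alpha R$ are transforms of functions with $L^1$ norm at most $\|q\|_1^k/k!$ and supremum at most $\|q\|_\infty\|q\|_1^{k-1}/(k-1)!$. Thus $|\alpha|\le e^{\|q\|_1}$, and by Wiener's lemma $q\mapsto\Omega$ is real analytic in the norm of $L^1\cap L^\infty$; compare \cite{FHMP}.

(C) \cite{FT,KT} By the trace formulas and interpolation, for each integer $k\ge0$ an upper bound on $-\int(1+\zeta^2)^k\log(1-|R|^2)\,d\zeta$ gives an upper bound on $\|q\|_{H^k}$.

We now compute the variation of $q$. Let $\Omega$ depend on a parameter, differentiably in $L^1\cap L^\infty$, with derivative $\gamma$. Then $(1-\sigma H)\dot K_\sigma=\sigma h$, where
\[
h(s)=\gamma(x-s)+\int_0^\infty\gamma(x-s-s')K_\sigma(s')\,ds'.
\]
Since $H$ is self-adjoint, $\dot K_\sigma(x,0)=\sigma[h(0)+\langle K_\sigma,h\rangle]$. Therefore $\dot q=A\gamma$, where
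\begin{equation}
A\gamma(x)=\gamma(x)+\int_0^\infty(2K_1+K_1*K_1+K_2*K_2)(x,s)\,\gamma(x-s)\,ds .\tag{3.5}
\end{equation}
For $\gamma\in\Sc$ this reads $A\gamma=\frac1\pi\int\hat\gamma\,(f_1^2+f_2^2)\,d\zeta$.

Let $R\in\mathcal B$. The kernel in (3.5) is bounded for $x\le X$, and its $L^1$ norm in $s$ tends to zero as $x\to-\infty$. So a bounded $\gamma$ with $A\gamma=0$ on $(-\infty,X]$ vanishes there: first near $-\infty$ by contraction, and then up to $X$ by Gronwall's inequality. The same argument applies to the first equation of (3.3). Since $K_1(x,\cdot)$ is determined by $f(x,\cdot)$, it gives the following locality property:
\begin{equation}
\text{$q|_{(-\infty,X]}$ determines $\Omega|_{(-\infty,X]}$.}\tag{3.6}
\end{equation}

Next put
\[
\Lambda=2\pi P_+w=\pi w-i\,\mathrm{p.v.}\!\int\frac{w(t,\eta)}{\eta-\zeta}\,d\eta,\qquad \Gamma=-2(i\zeta)^{2n+1}+\Lambda .
\]
We claim that for $R\in\mathcal B$
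\begin{equation}
A\big[(\Gamma R+\pi m)^\vee\big]=Db_{2n+1}+F.\tag{3.7}
\end{equation}
The term $\pi m$ gives the first part of $F$ directly. For the term $\Lambda R$, (3.4) gives
\[
R(f_1^2+f_2^2)=f_1\bar f_2+\bar f_1f_2-(f_1g_1+f_2g_2).
\]
The last bracket and $\Lambda$ both lie in $\mathbb H_+$, so their product has integral zero. By symmetry the remaining terms contribute $\frac1\pi\int(\Lambda+\bar\Lambda)f_1\bar f_2\,d\zeta$, which is the second part of $F$.

The polynomial term contributes $D\beta_n$, where $\beta_j=\frac1\pi\int(i\zeta)^{2j}R\,(f_1^2-f_2^2)\,d\zeta$. With $v=f_1^2-f_2^2$, equation (2.1) gives
\[
\tfrac14D^2v=(i\zeta)^2v-2i\zeta qf_1f_2,\qquad qDv=D(-2i\zeta f_1f_2).
\]
As $f_1f_2\to0$ uniformly in $\zeta$ when $x\to-\infty$, it follows that $L\beta_j=\beta_{j+1}$. Also $v=e^{-2i\zeta x}(1+\hat K_+)(1+\hat K_-)$, so
\[
\beta_0=\Omega(x)+\langle\omega,K_++K_-\rangle+\langle HK_+,K_-\rangle .
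\]
By (3.1) this equals $\sigma K_\sigma(x,0)+\sigma\langle K_+,K_-\rangle$ for either sign. Averaging gives $\beta_0=q$. Hence $\beta_n=b_{2n+1}$, and (3.7) is proved.

Finally we describe $\Sigma(R)$ for $R$ of any size. The kernel of $H^2$ is $\int_{-\infty}^x\Omega(y-s)\Omega(y-s')\,dy$, so
\begin{equation}
\partial_xH^2=\omega\otimes\omega.\tag{3.8}
\end{equation}
The ordered eigenvalues of $H^2$ are therefore continuous and nondecreasing in $x$. After a shift, $H$ is the compression to $(-x/2,\infty)$ of a reflected convolution of norm $\max|R|$. Hence $\|H\|$ increases from $0$ to $\max|R|$ as $x$ runs over $\mathbb R$.

No eigenvalue equals $1$ on an interval. Otherwise, on a subinterval, $V=\ker(1-H^2)$ has constant positive dimension and depends smoothly on $x$. Differentiating and using (3.8) gives $(HK)(0)=\langle\omega,K\rangle=0$ for $K\in V$. Since $HV=V$, every element of $V$ vanishes at $0$. When $K(0)=0$, integration by parts gives $(HK)'=-HK'$. Applying this twice shows that $V$ is invariant under $d/ds$. A finite-dimensional space with these two properties is zero, a contradiction. Thus
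\begin{equation}
\text{$\Sigma(R)$ is discrete and bounded below, and is empty iff $\max|R|\le1$.}\tag{3.9}
\end{equation}

\section{Evolution of the reflection coefficient and the lifespan}

Let $R_0$ be the reflection coefficient of $q_0$. The equation $R_t=\Gamma R+\pi m$, which is the one derived in \cite{YZ}, has the solution
\begin{equation}
R(t,\zeta)=e^{\Theta(t,\zeta)}\Big[R_0(\zeta)+\pi\int_0^te^{-\Theta(t',\zeta)}m(t',\zeta)\,dt'\Big],\qquad\Theta=\int_0^t\Gamma\,dt'.\tag{4.1}
\end{equation}
Since $\re\Gamma=\pi w$, this function is symmetric and belongs to $C^\infty([0,\infty);\Sc)$. Also $R(t,0)=R_0(0)$. Put
\[
\Sigma_t=\Sigma(R(t)),\qquad \Delta=1-|R|^2,\qquad T=\inf\{t>0:\max_\zeta|R(t,\zeta)|\ge1\}\in(0,\infty].
\]

We first prove existence. Define $q$ and $f$ from $R(t)$ by (3.2). They are smooth on the open set $\{x\notin\Sigma_t\}$. For $t<T$, (A), (3.5) and (3.7) show that $q$ is a solution of class $\Sc$.

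For a general point $(x,t)$ with $x\notin\Sigma_t$, replace $(R_0,m)$ by $(zR_0,zm)$. This replaces $R$ by $zR$. The operators $(1\mp zH)^{-1}$ are meromorphic in $z\in\mathbb C$ and regular at $z=1$. So are $q$, $f$, their derivatives, and $F$, once $\bar f_2$ is written as $f_2(-\zeta)$. Equations (2.1) and (2.3) hold for small real $z$, hence also for $z=1$. By (3.9), $q$ is therefore a solution of class $\Sc_-$ as long as $\max|R|\le1$.

The coefficient of $1/\zeta$ in (2.1) gives $DK_1(x,0)=q^2$. With (3.3) and (3.8) this yields
\[
q^2=-D^2\log|\det(1-H^2)|.
\]
The determinant vanishes on $\Sigma_t$, so $q$ is not square integrable near any point of $\Sigma_t$.

We turn to uniqueness. Let $q$ be any solution of class $\Sc_-$ on $[0,t_1]$ with $q(0)=q_0$. Multiply it by a smooth cutoff equal to $1$ for $x\le X$ and to $0$ for $x\ge X+1$. Call the result $q^X$, and let $R^X,\Omega^X$ be its scattering data. For $x\le X+1$, the Volterra equation for $f$ shows that $F$ is jointly continuous and that $F-\pi\check m=O(\int_{-\infty}^x|q|)$. Thus $q^X$ is a $C^1$ curve in $L^1\cap L^\infty$, and by (B) so is $\Omega^X$.

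On $x\le X$ the right side of (2.3) is the same for $q$ and for $q^X$. By (3.5), (3.7) and the injectivity of $A$,
\begin{equation}
\partial_t\Omega^X=(\Gamma R^X+\pi m)^\vee\qquad\text{for }x\le X.\tag{4.2}
\end{equation}
By (3.6), $\Omega^X(x,t)$ does not depend on $X$ once $X\ge x$. Since $|R^X|<1$, the functions $R^X(t)$ converge weak-$*$ in $L^\infty$ as $X\to\infty$. The limit $\tilde R(t)$ satisfies $|\tilde R|\le1$ and $\tilde R(0)=R_0$. Test (4.2) with $\psi\in\Sc$ such that $\check\psi$ has compact support, and let $X\to\infty$. Dominated convergence gives
\[
\int(\tilde R(t)-R_0)\psi\,d\zeta=\int_0^t\!\!\int(\Gamma\tilde R+\pi m)\psi\,d\zeta\,dt'.
\]
By density this holds for all $\psi\in\Sc$. On a bounded $\zeta$-interval $\Gamma$ is bounded, and iteration bounds $|\tilde R-R|$ by a multiple of $(\mathrm{const}\cdot t)^k/k!$ for every $k$. Hence $\tilde R=R$.

It follows that $\max|R|\le1$ on $[0,t_1]$ and that $\Omega^X=\check R$ on $x\le X$. So $q$ is given by (3.2). If $q(t)\in\Sc$, then by (3.6) its reflection coefficient is $R(t)$, and so $\max|R(t)|<1$.

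If $T<\infty$, then $\Delta(t,\zeta_0)=O(T-t)$ for some $\zeta_0$, and $\Delta^{-1}=|\alpha|^2\le e^{2\|q\|_1}$. We have proved the following.

\begin{theorem}
Let $q_0\in\Sc$ be real, let $R$ be given by (4.1), and let $t_1>0$.

(a) A solution of class $\Sc$ exists on $[0,t_1]$ if and only if $t_1<T$. If $T<\infty$, then $\|q(t)\|_1\ge\frac12\log\frac1{T-t}-O(1)$ as $t\uparrow T$.

(b) A solution of class $\Sc_-$ exists on $[0,t_1]$ if and only if $|R|\le1$ on $[0,t_1]\times\mathbb R$. It is unique and is given by (3.2).

(c) For all $t\ge0$, formula (3.2) solves (2.1) and (2.3) off the discrete set $\Sigma_t$. Near each point of $\Sigma_t$, $q(\cdot,t)$ is not square integrable.
\end{theorem}

Now let $R^{\circ}$ denote (4.1) with $R_0=0$, so that $R=e^\Theta R_0+R^\circ$. Consider the condition
\begin{equation}
\exp\Big(\pi\int_0^tw(t',\zeta)\,dt'\Big)+|R^\circ(t,\zeta)|\le1\qquad\text{for all }t\ge0,\ \zeta\in\mathbb R.\tag{4.3}
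\end{equation}
It implies $|R|<1$ for every $R_0\in\mathcal B$. If it fails at some $(t,\zeta)$, then $\zeta\ne0$. The value $R_0(\zeta)$ can then be any point of the open unit disc, and a suitable choice gives $|R(t,\zeta)|>1$.

Suppose that $w$ and $m$ do not depend on $t$. Expanding (4.3) at $t=0$ gives $w+|m|\le0$. Conversely, this inequality gives $|R^\circ|\le\pi|m|\int_0^te^{\pi wt'}dt'\le1-e^{\pi wt}$. Moreover, wherever $\Gamma\ne0$,
\begin{equation}
R=R_*+e^{t\Gamma}(R_0-R_*),\qquad R_*=-\pi m/\Gamma.\tag{4.4}
\end{equation}
If $w(\zeta)>0$, this is unbounded unless $R_0(\zeta)=R_*(\zeta)$. We obtain the following criterion.

\begin{theorem}
Every real $q_0\in\Sc$ has a global solution of class $\Sc$ if and only if (4.3) holds. For a source independent of $t$, this is equivalent to
\[
w(\zeta)+|m(\zeta)|\le0\qquad\text{for all }\zeta .
\]
If such a source has $w>0$ somewhere, then $T<\infty$ on an open dense set of data.
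\end{theorem}

For example, take $n\ge1$, $a=1$, $b=0$ and $C=C_0e^{-\zeta^2}$ with real $C_0\ne0$. This source satisfies the hypotheses of \cite{YZ}. Here $w=0$, so (4.4) moves on a circle with centre $R_*$, and $|R_*|=\pi|C_0|e^{-\zeta^2}\zeta^{-2n}>1$ for small $\zeta$. Thus every solution breaks down, including the one with $q_0=0$.

\section{The generic breakdown}

Call $q_0$ {\em simple} if $T<\infty$, the function $\Delta(T,\cdot)$ vanishes only at one pair $\pm\zeta_0$, and
\[
\Delta_{\zeta\zeta}(T,\zeta_0)>0,\qquad\Delta_t(T,\zeta_0)<0 .
\]
We may take $\zeta_0>0$, because $R(t,0)$ is constant. By (A) and the implicit function theorem, the simple data form an open set. We show that they are dense among the data with $T<\infty$.

For small $h>0$, let $R^h$ solve $R_t=\Gamma R+\pi m$ with $R^h(T)=(1+h)R(T)$. Its initial value lies in $\mathcal B$ and is close to $R_0$. Its lifespan satisfies $T_h<T$ and $T_h\to T$ as $h\to0$. For $(h,t)$ near $(0,T)$ we have $\partial_h|R^h|^2>0$ wherever $|R^h|\ge\frac12$. So $T_h$ is decreasing in $h$, and hence differentiable almost everywhere.

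Fix a point of differentiability $h$, and any $\zeta$ with $|R^h(T_h,\zeta)|=1$. The function $h'\mapsto|R^{h'}(T_{h'},\zeta)|^2$ has a maximum at $h$, so
\[
\partial_h|R^h|^2+\frac{dT_h}{dh}\,\partial_t|R^h|^2=0 .
\]
This forces $\partial_t|R^h|^2>0$. We may therefore assume that $\Delta_t<0$ at all zeros of $\Delta(T,\cdot)$.

Choose one such zero $\zeta_0>0$, and replace the value at time $T$ by
\[
\Big(1-h\frac{(\zeta^2-\zeta_0^2)^2}{(1+\zeta^2)^2}\Big)R(T).
\]
The new $\Delta(T,\cdot)$ is nonnegative and vanishes only at $\pm\zeta_0$, with positive second derivative. For small $h$, the new $\Delta$ still decreases strictly in $t$ wherever it is small and $t$ is near $T$. It therefore has no zero before $T$, and the new datum is simple.

From now on $q_0$ is simple and $t$ lies in a small closed interval $J$ with $T$ in its interior. Malgrange's preparation theorem \cite[Theorem 7.5.5]{H} states that a smooth function vanishing to exactly second order in $\zeta$ is locally a nonvanishing smooth function times a monic quadratic in $\zeta$ with smooth coefficients. So near $(T,\zeta_0)$, $\Delta$ is a smooth positive multiple of $(\zeta-\xi(t))^2+\epsilon(t)$, where $\xi,\epsilon$ are smooth and real, $\xi(T)=\zeta_0$, and
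\begin{equation}
4\epsilon(t)=\kappa(T-t)+O((T-t)^2),\qquad\kappa=-\frac{8\Delta_t}{\Delta_{\zeta\zeta}}(T,\zeta_0)>0 .\tag{5.1}
\end{equation}
Put $p=((\zeta-\xi)^2+\epsilon)((\zeta+\xi)^2+\epsilon)$.

Let $\mathcal A_\pm$ be the algebra of smooth functions on the circle $\mathbb R\cup\{\infty\}$ that extend holomorphically to $\pm\im\zeta>0$. The elements of $\mathcal A_+$ are the functions $c+\hat K$ with $K$ Schwartz on $[0,\infty)$. The function $(1+\zeta^2)^2\Delta/p$ is smooth, positive and even on this circle, and equals $1$ at $\infty$. It thus equals $d\bar d$, where $d^{\pm1}\in\mathcal A_+$, $d(\infty)=1$, and $d$ is symmetric and smooth in $t$. Set
\[
\delta=\frac{d}{(\zeta+i)^2},\qquad\rho=R\,\frac{\bar\delta}{\delta}.
\]
Then $\Delta=p\,\delta\bar\delta$, $|\rho|=|R|$ and $\rho\in C^\infty(J;\Sc)$.

We reduce the equation
\begin{equation}
(1-\sigma H)K=c\,\sigma\omega,\qquad c\in\{0,1\},\tag{5.2}
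\end{equation}
to a system with two real unknowns. With $Y=c+\hat K$, equation (5.2) says that
\[
G=\bar Y-\sigma e^{-2i\zeta x}RY\in\mathcal A_+ .
\]
Then $E=G/\delta$ has the form $Q+\hat k$. Here $Q$ is a symmetric polynomial of degree at most two whose $\zeta^2$ coefficient is $c$, and $k$ is real and Schwartz on $[0,\infty)$. From $G+\sigma e^{-2i\zeta x}R\bar G=\Delta\bar Y$ we get
\begin{equation}
\Phi:=E+\sigma e^{-2i\zeta x}\rho\bar E=p\,\bar\delta\,\bar Y.\tag{5.3}
\end{equation}
Conversely, suppose $E$ has this form and (5.3) defines $Y\in\mathcal A_+$. Inverting the relation off the finitely many zeros of $\Delta$ gives $\bar Y-\sigma e^{-2i\zeta x}RY=\delta E\in\mathcal A_+$. So the solutions of (5.2) correspond bijectively to those $E$ for which $\Phi/(p\bar\delta)\in\mathcal A_-$. This amounts to two conditions:

(i) $\hat k=-\sigma P_+(e^{-2i\zeta x}\rho\bar E)$, so that $\Phi=Q+\sigma P_-(e^{-2i\zeta x}\rho\bar E)$;

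(ii) $\Phi$ vanishes, with multiplicity, at the zeros of $p$ in $\im\zeta\le0$.

\noindent By symmetry, (ii) need only be imposed near $\xi$.

Condition (i) is the equation
\[
k(s)+\sigma\int_0^\infty\check\rho(x+s+s')k(s')\,ds'=-\sigma(\rho\bar Q)^\vee(x+s).
\]
Choose $x_1\ge1$ with $\int_{x_1}^\infty|\check\rho|\le\frac12$ for all $t\in J$. For $x\ge x_1$ there is a unique solution $k$. It is Schwartz, linear in $Q$ and continuous in $x$, and $k(s)=O((x+s)^{-j})\|Q\|$ for every $j$. In particular, on the real line,
\begin{equation}
\partial_\zeta^j\hat k=O(x^{-2})\|Q\|,\qquad j\ge0.\tag{5.4}
\end{equation}

Let $\eta=|\epsilon|^{1/2}$. Put $\zeta_*=\xi$ if $\epsilon\le0$, and $\zeta_*=\xi-i\eta$ if $\epsilon>0$. Write
\[
Q=c(\zeta-\zeta_*)(\zeta+\bar\zeta_*)+l_0+il_1\zeta,\qquad l_0,l_1\in\mathbb R,
\]
and take $y=Q(\zeta_*)\in\mathbb C$ as the unknown. Then $\im y=l_1\xi$ and $\|Q\|=O(c+|y|)$. For $c=1$, compare the coefficients of $1/\zeta$ in $G=\delta E$ and in $G=1-iK(0)/(2\zeta)+O(\zeta^{-2})$. We find that $K_\sigma(x,0)+2l_1$ depends only on $t$. If $y_\pm$ are the values of $y$ for $\sigma=\pm1$, then
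\begin{equation}
q=\xi^{-1}\im(y_--y_+).\tag{5.5}
\end{equation}

\section{Asymptotics near the breakdown time}

Define a smooth real $\theta(t)$ by $\rho(t,\xi)=-|\rho(t,\xi)|e^{i\theta}$, and put
\[
\varphi=\frac\theta2-\xi x+\frac\pi4(1+\sigma),\qquad
W=\frac{\sinh(2\sqrt\epsilon\,x)}{2\sqrt\epsilon}.
\]
Then $\sigma e^{-2i\xi x}\rho(\xi)=|\rho(\xi)|e^{2i\varphi}$. The function $W$ is real, and $W=x$ when $\epsilon=0$. We shall show that, for $c=1$,
\begin{equation}
e^{-i\varphi}y=2\xi(-\tau_1\sin\varphi+i\tau_2\cos\varphi)+O(W^{-2}+x^{-2}),\qquad\tau_1+\tau_2=\frac1W,\tag{6.1}
\end{equation}
where $\tau_1,\tau_2$ are real and independent of $\sigma$. All estimates are uniform in $t\in J$ and $x\ge x_1$. We shrink $J$ and increase $x_1$ when needed.

{\em The case $t\ge T$.} Here $\epsilon=-\eta^2$ and $W=\sin(\eta x)\cos(\eta x)/\eta$. Near $\xi$ let $2\vartheta(\zeta)=\arg(\rho(\zeta)/\rho(\xi))$, with $\vartheta(\xi)=0$, and put $B=e^{-i(\varphi+\vartheta)}E$. Up to a smooth unimodular factor,
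\[
\Phi=e^{i(\zeta-\xi)x}B+|\rho|\,\overline{e^{i(\zeta-\xi)x}B}.
\]
Since $1-|\rho|$ is a smooth multiple of $p$, condition (ii) says that $\re(e^{i(\zeta-\xi)x}B)$ vanishes at $\xi\pm\eta$, doubly if $\eta=0$. Define $B_0,B_1$ by $B(\xi\pm\eta)=B_0\pm\eta B_1$, with $B_1=B'(\xi)$ if $\eta=0$. Taking the sum and the difference of the two conditions gives
\begin{equation}
\cos(\eta x)\re B_0=\eta\sin(\eta x)\im B_1,\qquad
\frac{\sin(\eta x)}{\eta}\im B_0=\cos(\eta x)\re B_1.\tag{6.2}
\end{equation}
By Taylor's formula and (5.4),
\begin{equation}
\begin{aligned}
B_0&=e^{-i\varphi}y+O\big((\eta^2+x^{-2})(c+|y|)\big),\\
B_1&=2c\,\xi e^{-i\varphi}+O\big(|y|+c(\eta^2+x^{-2})\big).
\end{aligned}\tag{6.3}
\end{equation}
So $B_0$ can replace $y$ as the unknown.

For $c=0$, $B_1$ is a real-linear function of $B_0$ whose coefficients are bounded and continuous in $x$. The determinant of (6.2) in the unknowns $(\re B_0,\im B_0)$ is then $W+O(1)$. It is continuous in $x$, and it vanishes exactly when $1-\sigma H$ has a kernel. Hence there is $M_0\ge x_1$ such that, wherever $|W|\ge M_0$, the determinant has the sign of $W$ and $x\notin\Sigma_t$.

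For $t>T$ put $\nu=2\eta$ and $M=2M_0$. We have $|W|\ge M_0$ whenever $\operatorname{dist}(x,\frac\pi\nu\mathbb Z)\ge M$. If $J$ is small, then $W$ has opposite signs at $\pi j/\nu\pm M$ for every $j\ge1$, so the determinant vanishes between these points. Also $\Sigma_T$ is empty. By continuity, $\Sigma_t$ does not meet $(-\infty,M]$ when $J$ is small.

Now take $c=1$ and $|W|\ge M_0$. The system (6.2) reads
\[
B_0=\tau_1\im B_1+i\tau_2\re B_1,\qquad\tau_1=\eta\tan\eta x,\quad\tau_2=\eta\cot\eta x .
\]
Here $\tau_1+\tau_2=1/W$, $|\tau_1|+|\tau_2|=1/|W|$ and $\eta^2+x^{-2}\le2W^{-2}$. For large $M_0$, (6.3) first gives $y=O(1/W)$. It then gives $B_1=2\xi e^{-i\varphi}+O(1/W)$, and (6.1) follows.

{\em The case $t<T$.} Here $\epsilon=\eta^2$ and $\Sigma_t$ is empty, so we take $c=1$. Put $\mu=2\eta$, $\chi=e^{-\mu x}$, $N=1+|y|$ and $\psi=\rho\bar E$. By (5.4), $\psi/N$ is bounded in $\Sc$. By (i), the function $\Psi=\Phi-Q$ satisfies
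\[
\Psi(\zeta_*)=\sigma\int_{-\infty}^x\check\psi(s)\,e^{2i\xi(s-x)}e^{\mu(s-x)}\,ds .
\]
We have $|e^{\mu(s-x)}-\chi(1+\mu s)|\le\mu^2s^2e^{\mu(\max(s,0)-x)}$. Splitting the remainder integral at $s=x/2$ gives
\begin{equation}
\Psi(\zeta_*)=\chi\Psi(\xi)-i\eta\chi\,\sigma e^{-2i\xi x}\psi'(\xi)+O(N\mathcal E),\qquad\mathcal E=\mu^2\chi^{1/2}+\mu x^{-2}.\tag{6.4}
\end{equation}
From (5.3), (5.4) and $1-|\rho(\xi)|=O(\mu^2)$,
\begin{align*}
Q(\xi)&=y+2i\xi\eta+O(\mu|y|+\mu^2),\\
e^{-i\varphi}\Psi(\xi)&=\overline{e^{-i\varphi}Q(\xi)}+2\re\big(e^{-i\varphi}\hat k(\xi)\big)+O(N\mu^2),\\
\sigma e^{-2i\xi x}\psi'(\xi)&=2\xi e^{2i\varphi}+O(|y|+\mu+Nx^{-2}).
\end{align*}
Condition (ii) is $y+\Psi(\zeta_*)=0$. With $Z=e^{-i\varphi}y$ it becomes
\begin{equation}
Z+\chi\bar Z=2i\xi\mu\chi e^{i\varphi}+r+O(\mu\chi|y|+N\mathcal E),\tag{6.5}
\end{equation}
where $r=O(Nx^{-2})$ is {\em real}. Divide the real part of (6.5) by $1+\chi$ and the imaginary part by $1-\chi$. The small divisor $1-\chi$ does not meet $r$, and
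\[
\frac{\mu\chi}{1-\chi}\le\frac1x,\qquad
\frac{\mathcal E}{1-\chi}\le\frac{\mu^2}{2\sinh(\mu x/2)}+\frac{\mu+x^{-1}}{x^2}=O(x^{-2}).
\]
For large $x_1$ we obtain first $y=O(1/x)$, and then (6.1) with error $O(x^{-2})$ and
\[
\tau_1=\frac{\mu\chi}{1+\chi},\qquad\tau_2=\frac{\mu\chi}{1-\chi},\qquad\tau_1+\tau_2=\frac\mu{\sinh\mu x}.
\]

In both cases (6.1) gives, up to the stated error,
\[
\im y=\xi(\tau_2-\tau_1)+\frac{\xi\cos2\varphi}W,\qquad\cos2\varphi=-\sigma\cos(2\xi x-\theta).
\]
Substituting in (5.5), we arrive at
\begin{equation}
q(x,t)=\frac{2\cos(2\xi x-\theta)}{W}+O(W^{-2}+x^{-2}).\tag{6.6}
\end{equation}

It remains to compute the norms for $t<T$. By Theorem 1(b), $q$ is continuous in $\Sc_-$ on $[0,T]$, so any fixed left half-line contributes $O(1)$. On $x\ge1$, the functions $1/W$ and $x/W$ are decreasing and at most one. We may therefore replace $|\cos|$ and $\cos^2$ by their means, at a cost $O(1)$:
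\[
\int_1^\infty\frac{2|\cos(2\xi x-\theta)|}{W}\,dx=\frac4\pi\log\coth\frac\mu2+O(1),
\]
\[
\int_1^\infty\frac{4x^2\cos^2(2\xi x-\theta)}{W^2}\,dx=\frac2\mu\int_0^\infty\frac{s^2\,ds}{\sinh^2s}+O(1)=\frac{\pi^2}{3\mu}+O(1).
\]
The error in (6.6) is bounded in $L^1(1,\infty)$, and after multiplication by $x$ it is bounded in $L^2(1,\infty)$.

Near $\xi$ we have $\Delta\ge\mathrm{const}\,(\zeta-\xi)^2$. So the integrals in (C) are bounded as $t\uparrow T$, and $q(t)$ is bounded in every $H^k$. Since $q=O((1+|x|)^{-1})$ uniformly, $q(t)\to q(T)$ in $L^2$, and by interpolation in every $H^k$. Finally, (5.1) shows that $\max|R|>1$ just after $T$. Together with Theorem 1, this proves the main result.

\begin{theorem}
For every $n\ge0$ and every source as in Section 2, the simple data form an open subset of real $\Sc$ that is dense among the data with $T<\infty$. For each simple datum the following hold for $t$ near $T$, with the smooth functions $\xi,\theta,\epsilon$ and the constant $\kappa$ defined above.

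(a) Uniformly for $t\le T$ and $x\ge1$, with $\mu=2\sqrt\epsilon\sim\sqrt{\kappa(T-t)}$,
\[
q(x,t)=\frac{2\mu\cos(2\xi x-\theta)}{\sinh\mu x}+O(x^{-2}).
\]
In particular $q(x,T)=2x^{-1}\cos(2\zeta_0x-\theta(T))+O(x^{-2})$.

(b) As $t\uparrow T$, $q(t)\to q(T)$ in every Sobolev space $H^k(\mathbb R)$, while
\[
\|q(t)\|_1=\frac2\pi\log\frac1{T-t}+O(1),\qquad
\|xq(t)\|_2=\frac{\pi}{\sqrt3}\,\big(\kappa(T-t)\big)^{-1/4}+O(1).
\]

(c) No solution of class $\Sc_-$ with this datum exists on $[0,t_1]$ for any $t_1>T$.

(d) For $t>T$ put $\nu=2\sqrt{-\epsilon}\sim\sqrt{\kappa(t-T)}$. There is a constant $M$, independent of $t$, such that $\Sigma_t$ lies in the union of the intervals $|x-\pi j/\nu|\le M$, $j=1,2,\dots$, and meets each of them. For $x\ge M$ outside these intervals, the continuation (3.2) satisfies, uniformly,
\[
q(x,t)=\frac{2\nu\cos(2\xi x-\theta)}{\sin\nu x}+O\Big(\frac{\nu^2}{\sin^2\nu x}\Big).
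\]
\end{theorem}

\section{Conclusion}

The linear evolution of the reflection coefficient gives a smooth solution of the mKdV hierarchy with an integral source exactly while $|R|\le1$, and no other smooth solution decaying at $-\infty$ exists. For a source independent of time, all Schwartz solutions are global precisely when $w+|m|\le0$. When breakdown occurs, it generically starts at spatial infinity. The solution grows a tail of universal shape and length of order $(T-t)^{-1/2}$, and the first singularity then arrives at $x=\pi(\kappa(t-T))^{-1/2}+O(1)$.

We have assumed Schwartz sources, which is more than the integrability required in \cite{YZ}. For data that are not simple, Theorem 1 still gives the lifespan and a lower bound on the $L^1$ norm, but we have not determined the profile. The focusing reduction, in which discrete eigenvalues appear and the size of $R$ is not restricted, is not treated here.

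\begin{thebibliography}{99}
\bibitem{CLL} C. Claude, A. Latifi and J. Leon, Nonlinear resonant scattering and plasma instability: an integrable model, J. Math. Phys. 32 (1991) 3321.
\bibitem{M90} V. K. Mel'nikov, Integration of the Korteweg--de Vries equation with a source, Inverse Problems 6 (1990) 233.
\bibitem{M92} V. K. Mel'nikov, Integration of the nonlinear Schr\"odinger equation with a source, Inverse Problems 8 (1992) 133.
\bibitem{YZ} S. Ye and Y. Zeng, Integration of the mKdV hierarchy with integral type of source, arXiv:nlin/0205024.
\bibitem{FL} A. S. Fokas and A. Latifi, The nonlinear Schr\"odinger equation with forcing involving products of eigenfunctions, Open Commun. Nonlinear Math. Phys. 2 (2022) 26.
\bibitem{HS} U. A. Hoitmetov and Sh. K. Sobirov, Integration of the mKdV equation with time-dependent coefficients, with an additional term and with an integral source in the class of rapidly decreasing functions, Vestn. Udmurt. Univ. Mat. Mekh. Komp. Nauki 34 (2024) 248.
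\bibitem{BPZ} G. Biondini, B. Prinari and Z. Zhang, Local and global well-posedness of the Maxwell--Bloch system of equations with inhomogeneous broadening, arXiv:2407.19770.
\bibitem{M94} V. K. Mel'nikov, Integrable and nonintegrable cases of the Lax equations with a source, Teoret. Mat. Fiz. 99 (1994) 471.
\bibitem{AKNS} M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, The inverse scattering transform---Fourier analysis for nonlinear problems, Stud. Appl. Math. 53 (1974) 249.
\bibitem{GR1} S. Grudsky and A. Rybkin, Soliton theory and Hankel operators, arXiv:1310.3873.
\bibitem{NK} R. G. Novikov and G. M. Khenkin, Oscillating weakly localized solutions of the Korteweg--de Vries equation, Teoret. Mat. Fiz. 61 (1984) 199.
\bibitem{GR2} S. Grudsky and A. Rybkin, The inverse scattering transform for weak Wigner--von Neumann type potentials, arXiv:2203.13325.
\bibitem{Mat} V. B. Matveev, Positons: slowly decreasing analogues of solitons, Theoret. Math. Phys. 131 (2002) 483.
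\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, 1987, Part One, Chapters I--II.
\bibitem{BC} R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984) 39.
\bibitem{Z} X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, Comm. Pure Appl. Math. 51 (1998) 697.
\bibitem{FHMP} C. Frayer, R. O. Hryniv, Ya. V. Mykytyuk and P. A. Perry, Inverse scattering for Schr\"odinger operators with Miura potentials I, arXiv:0910.0636.
\bibitem{KT} H. Koch and D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. 167 (2018) 3207.
\bibitem{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.
\end{thebibliography}

\end{document}
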